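\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\SR}{\mathcal K^0}
\newcommand{\SO}{\mathcal O}
\newcommand{\Pol}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\hyp}{\textup{\textsc{(mp)}}}
\DeclareMathOperator{\Cent}{Cent}

\begin{document}

\title{Real integral closures without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the theorems of Fichou, Monnier and Quarez on integral closures of rings of functions on a real algebraic set. In particular, the ring of continuous rational functions on a non-singular set is shown to be integrally closed by applying the intermediate value theorem on a segment.
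\end{abstract}

\maketitle

A real algebraic set $X$ carries several natural rings of functions: the polynomial functions, the regular functions, and the continuous rational functions studied in \cite{KN,FHMM}. Fichou, Monnier and Quarez \cite{FMQ} investigated the integral closures of these rings. They proved that the continuous rational functions on a non-singular irreducible set form an integrally closed ring, and they computed the integral closure for singular curves. They also constructed the biregular normalization, the largest finite modification of $X$ which leaves the regular functions unchanged.

No result of \cite{FMQ} is labelled as the main one. We regard the integral closedness theorem as the deepest, but we reprove all five theorems of that paper, in their original generality. They are Theorems 3.9, 4.3, 4.14, 5.7 and 5.15 in the arXiv version of October 2018, whose numbering we follow. Only the textbook facts listed in the first section are used, and the other three sections are independent of each other.

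The original proof of integral closedness makes the coefficients of an integral equation regular by means of Hironaka's theorem. The root becomes regular on the resolution by normality. It then descends, because the fibers over non-singular points are connected and a connected set of roots of a polynomial is a single point. A second route can be assembled from the literature on locally bounded rational functions. The indeterminacy locus of such a function has codimension at least two (Kucharz \& Kurdyka \cite[Lem.~3.6]{KK}, see also \cite{DFP}), so nearby points can be joined by paths which avoid it. Banecki \cite[Sect.~2.2]{Ba}, following \cite{FMQ1}, extends functions with bounded derivatives in this way. Segments avoiding a set of codimension two are also among the tools of Dinh, Guo, Nguyen \& Pham \cite{DGNP}, who obtain connectedness results for the set of limits of a rational function on $\R^n$.

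Our observation is that the indeterminacy locus need be neither resolved nor avoided. We join two points by a segment in an analytic chart, and allow the segment to cross the zeros of the denominator. A bounded quotient of analytic functions of one variable has no pole, so the intermediate value theorem applies. From \cite{FMQ} we keep the idea of playing connectedness against the finiteness of the set of roots. No blowing-up, normality, unique factorization or codimension two estimate is involved, and the coefficients may be arbitrary continuous functions. This is done in the fourth section (Proposition \ref{segment} and Theorem \ref{main}). That section ends with the case of curves, where we only streamline the argument of \cite{FMQ}.

The third section treats the biregular normalization. Its universal property is proved twice in \cite{FMQ}: for algebraic sets by examining real and complex fibers, and for abstract rings by localizing at the real maximal ideals. We deduce both versions from one identity between fractions. The second section concerns bijections onto a set with a totally real normalization. There the classical device of averaging over a fiber with the trace replaces the study of non-real prime ideals and the dimension count of \cite{FMQ}.

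\section{Preliminaries}

We fix the notation and state the classical results that we need.

\subsection{Real algebraic sets}

Let $X\subset\R^n$ be an algebraic set. We write $\Pol(X)$ for its ring of polynomial functions, and $\m_x\subset\Pol(X)$ for the ideal of a point $x\in X$. The ring $\SO(X)$ of regular functions consists of the fractions $p/q$, where $p,q\in\Pol(X)$ and $q$ has no zero on $X$. The total ring of fractions $\K(X)$ of $\Pol(X)$ is a finite product of real fields, that is, fields in which $-1$ is not a sum of squares. The points of the complexification $X_{\C}$ are the $\R$-algebra morphisms $\Pol(X)\to\C$.

The real Nullstellensatz \cite[Sect.~4.1]{BCR} says that a polynomial $g$ vanishes on the real zero set $\Z(I)$ of an ideal $I$ if and only if $g^{2m}+\sigma\in I$ for some $m$ and some sum of squares $\sigma$. We use three standard consequences.
\begin{enumerate}
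\item[(N1)] The real prime ideals of $\Pol(X)$ are exactly the ideals $\I(V)$ of the irreducible algebraic subsets $V\subset X$.
\item[(N2)] A finitely generated $\R$-subalgebra of a product of real fields is the ring of polynomial functions of a real algebraic set.
\item[(N3)] An element of $\Pol(X)$ with no zero on $X$ divides an element of the form $1+a_1^2+\cdots+a_k^2$, with $a_i\in\Pol(X)$.
\end{enumerate}

\subsection{Integral extensions and normalization}

If $A$ is a reduced ring, $A'$ denotes its integral closure in its total ring of fractions. By Noether's theorem \cite[Thm.~4.14]{Ei}, $\Pol(X)'$ is a finite $\Pol(X)$-module. By (N2) it is the ring $\Pol(X')$ of an algebraic set, and $\pi':X'\to X$ is the normalization. More generally, the finite birational polynomial maps $Y\to X$ correspond to the rings $\Pol(Y)$ lying between $\Pol(X)$ and $\Pol(X)'$.

We use the lying over property in the following form \cite[Thm.~5.10 and Ch.~5, Ex.~2]{AM}: if $A\subset B$ is an integral extension, every morphism $A\to\C$ extends to $B$.

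We also need the usual bound on the roots of a monic polynomial:
\begin{equation}\label{bound}
t^d+a_{d-1}t^{d-1}+\cdots+a_0=0\quad\Longrightarrow\quad |t|\leq 1+|a_0|+\cdots+|a_{d-1}|.
\end{equation}
If $Y\to X$ is a finite polynomial map, the coordinates of $Y$ satisfy monic equations over $\Pol(X)$. So the map has finite fibers, and by \eqref{bound} it is proper, hence closed, for the Euclidean topology.

\subsection{Central locus and continuous rational functions}\label{central}

Let $X$ be irreducible. Its non-singular locus $X_{reg}$ is a non-empty Zariski open subset of $X$ and a real analytic manifold of dimension $\dim X$. A proper algebraic subset of $X$ has smaller dimension, so its complement is dense in $X_{reg}$ for the Euclidean topology \cite[Sect.~2.8 and 3.3]{BCR}.

The central locus $\Cent X$ is the Euclidean closure of $X_{reg}$. We denote by $\SR(\Cent X)$ the ring of continuous functions on $\Cent X$ which agree with a rational function outside a proper algebraic subset of $X$. By the density just recalled, $\SR(\Cent X)$ is a subring of the field $\K(X)$. When $X$ is non-singular, this ring is written $\SR(X)$.

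\section{Bijections and totally real normalization}

The following two notions come from \cite[Sect.~3]{FMQ}.

\begin{defn}
The normalization of an algebraic set $X$ is totally real if every point of $X'_{\C}$ lying over a point of $X$ is real. A finite birational map $\pi:Y\to X$ is hereditarily birational if it maps each irreducible algebraic subset $W\subset Y$ birationally to the Zariski closure of $\pi(W)$.
\end{defn}

A set is closed for the constructible topology when it is both Zariski constructible and closed for the Euclidean topology.

\begin{thm}[{\cite[Thm.~3.9]{FMQ}}]\label{totreal}
Let $\pi:Y\to X$ be a bijective finite birational map between real algebraic sets. If the normalization of $X$ is totally real, then:
\begin{enumerate}
\item[1)] $\pi$ is a homeomorphism for the Zariski, Euclidean and constructible topologies;
\item[2)] contraction is a bijection from the real prime ideals of $\Pol(Y)$ to those of $\Pol(X)$;
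\item[3)] $\pi$ is hereditarily birational.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A=\Pol(X)$ and $B=\Pol(Y)\subset A'$. By lying over, a point of $Y_{\C}$ above a point of $X$ lifts to $X'_{\C}$, so it is real. Hence
\begin{equation}\label{fiber}
\pi_{\C}^{-1}(x)=\{\pi^{-1}(x)\}\quad\text{for every } x\in X.
\end{equation}

Let $W\subset Y$ be an algebraic subset, and put $\p=\I(W)\cap A$ and $V=\Z(\p)$. By lying over for $A/\p\subset B/\I(W)$, each point of $V$ has a preimage in $W_{\C}$, which is real by \eqref{fiber}. Thus $\pi(W)=V$, and $\pi$ is closed for the Zariski topology. Being finite, it is also closed for the Euclidean topology. So $\pi$ is a homeomorphism for both, and therefore for the constructible topology. In particular $W\mapsto\pi(W)$ is a bijection between the irreducible algebraic subsets of $Y$ and those of $X$. Since $\I(\pi(W))=\I(W)\cap A$, this gives 2) by (N1).

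Now let $W$ be irreducible. The algebra $B/\p B$ is a finite module over the domain $A/\p=\Pol(V)$. It therefore becomes free, of rank $d$ say, after inverting some non-zero $h\in\Pol(V)$. Given $b\in B$, let $\tau\in\Pol(V)[1/h]$ be the trace of multiplication by $b$ on this free module.

Take $y\in W$ such that $x=\pi(y)$ satisfies $h(x)\neq0$. Then $\tau(x)$ is the trace of $b$ on the $d$-dimensional $\R$-algebra $B/\m_xB$. By \eqref{fiber} this algebra has exactly one prime ideal, namely that of $y$. So $d\geq1$ and $b-b(y)$ is nilpotent in it, whence $\tau(x)=d\cdot b(y)$. Thus $b_{|W}=(\tau/d)\circ\pi$ in $\K(W)$. As $b$ is arbitrary, $\K(V)\to\K(W)$ is onto, which proves 3).
\end{proof}

\section{Biregular normalization}

We treat abstract rings first, since the geometric statement is a special case.

\subsection{The algebraic setting}

As in \cite{FMQ}, we say that a ring $A$ satisfies \hyp\ if it is reduced and has finitely many minimal prime ideals, all of them real. Its total ring of fractions $K$ is then a finite product of real fields.

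For a subring $B$ of $K$, let $\T(B)$ be the multiplicative set of the elements $1+b_1^2+\cdots+b_k^2$ with $b_i\in B$. These elements are units of $K$, so $\SO(B)=\T(B)^{-1}B$ is a subring of $K$. If $A\subset B$, then $\SO(A)\subset\SO(B)$.

\begin{defn}
An extension $A\subset B$ inside $K$ is biregular if $\SO(A)=\SO(B)$. The biregular integral closure of $A$ is its integral closure in $\SO(A)$, that is,
$$A^b=A'\cap\SO(A).$$
\end{defn}

The next lemma is a form of the folklore fact that localizing at $\T$ a second time changes nothing.

\begin{lem}\label{fraction}
Let $A$ satisfy \hyp, and let $B$ be a ring with $A\subset B\subset K$. Then $A\subset B$ is biregular if and only if $B\subset\SO(A)$.
\end{lem}

\begin{proof}
The condition is necessary because $B\subset\SO(B)$. Conversely, assume $B\subset\SO(A)$. Given $b_1,\ldots,b_k\in B$, write $b_i=a_i/s$ with $a_i\in A$ and $s\in\T(A)$. Then
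$$\frac{1}{1+b_1^2+\cdots+b_k^2}=\frac{s^2}{s^2+a_1^2+\cdots+a_k^2}.$$
The last denominator lies in $\T(A)$ because $s^2$ does. So $\SO(A)$ contains $B$ and the inverses of the elements of $\T(B)$, and hence contains $\SO(B)$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.14]{FMQ}}]\label{biregalg}
Let $A$ satisfy \hyp. The extension $A\subset A^b$ is biregular. Moreover, for a ring $B$ with $A\subset B\subset A'$, the extension $A\subset B$ is biregular if and only if $B\subset A^b$.
\end{thm}

\begin{proof}
For $B\subset A'$, the conditions $B\subset\SO(A)$ and $B\subset A^b$ are the same. Both assertions now follow from Lemma \ref{fraction}.
\end{proof}

\subsection{The geometric setting}

A polynomial map $Y\to X$ is a biregular isomorphism when it induces an isomorphism $\SO(X)\to\SO(Y)$, or equivalently when it has a regular inverse.

\begin{thm}[{\cite[Thm.~4.3]{FMQ}}]\label{bireggeo}
Let $X$ be a real algebraic set. The integral closure of $\Pol(X)$ in $\SO(X)$ is the ring of polynomial functions of an algebraic set $X^b$, and the finite birational map $\pi^b:X^b\to X$ is a biregular isomorphism.

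A finite birational polynomial map $\pi:Y\to X$ is a biregular isomorphism if and only if $\pi^b=\pi\circ\theta$ for some finite birational polynomial map $\theta:X^b\to Y$.
\end{thm}

\begin{proof}
By (N3), we have $\SO(\Pol(Y))=\SO(Y)$ for every algebraic set $Y$, so the two meanings of ``biregular'' agree. The ring $A=\Pol(X)$ satisfies \hyp. The $A$-module $A^b$ is finite, being a submodule of $A'$, so (N2) provides $X^b$.

Put $B=\Pol(Y)\subset A'$. A polynomial map $\theta$ with $\pi^b=\pi\circ\theta$ amounts to an $A$-algebra morphism $B\to A^b$. Both rings consist of fractions of elements of $A$, so such a morphism can only be the inclusion. Thus $\theta$ exists if and only if $B\subset A^b$, and it is then finite and birational. We conclude by Theorem \ref{biregalg}.
\end{proof}

\section{Integral closure of continuous rational functions}

We first consider a non-singular central locus of any dimension, and then curves with arbitrary singularities.

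\subsection{The non-singular case}

The argument is local and uses only the analytic structure, so we present it on a manifold.

\begin{prop}\label{segment}
Let $p$ and $q$ be analytic functions on a real analytic manifold $M$, and assume that $D=\{q\neq0\}$ is dense in $M$. Let
$$P(y,t)=t^d+a_{d-1}(y)t^{d-1}+\cdots+a_0(y),$$
where the $a_i:M\to\R$ are continuous. If $f=p/q$ satisfies $P(y,f(y))=0$ for all $y\in D$, then $f$ extends continuously to $M$.
\end{prop}

\begin{proof}
Since $D$ is dense, it suffices to show that $f$ has a finite limit at each point $x\in M$. By \eqref{bound}, $f$ is bounded near $x$, so its lower and upper limits $\alpha\leq\beta$ at $x$ are finite.

Suppose $\alpha<\beta$. As $P(x,\cdot)$ has finitely many roots, there is $c\in(\alpha,\beta)$ with $P(x,c)\neq0$. In an analytic chart, take an open ball $\Omega$ around $x$ so small that $f$ is bounded on $\Omega\cap D$ and
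\begin{equation}\label{gap}
P(y,c)\neq0\quad\text{for all } y\in\Omega.
\end{equation}
Choose $u,v\in\Omega\cap D$ with $f(u)<c<f(v)$.

On the segment $[u,v]\subset\Omega$, the functions $p$ and $q$ are analytic in one variable, and $q(u)\neq0$. So $q$ has finitely many zeros on the segment, and each is a pole or a removable singularity of the one-variable quotient $p/q$. There is no pole, since $f$ is bounded. Hence the restriction of $f$ to $[u,v]\cap D$ extends to a continuous function $g$ on $[u,v]$, and by continuity $P(y,g(y))=0$ on the whole segment. The intermediate value theorem gives $w\in[u,v]$ with $g(w)=c$. Then $P(w,c)=0$, which contradicts \eqref{gap}.
\end{proof}

\begin{thm}[{\cite[Thm.~5.7]{FMQ}}]\label{main}
If $X$ is an irreducible algebraic set with $\Cent X=X_{reg}$, then the ring $\SR(\Cent X)$ is integrally closed in $\K(X)$.
\end{thm}

\begin{proof}
Let $f=p/q$, with $p,q\in\Pol(X)$ and $q\neq0$, be a root of a monic polynomial of degree $d$ with coefficients $a_i\in\SR(\Cent X)$. The identity
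$$p^d+a_{d-1}p^{d-1}q+\cdots+a_0q^d=0$$
holds in $\K(X)$, hence in its subring $\SR(\Cent X)$, hence at every point of $\Cent X$. By Section \ref{central}, $M=X_{reg}$ is an analytic manifold in which $\{q\neq0\}$ is dense. By Proposition \ref{segment}, $f$ extends continuously to $M=\Cent X$.
\end{proof}

\begin{cor}
The ring $\SR(X)$ is integrally closed for every non-singular irreducible algebraic set $X$.
\end{cor}

\begin{rem}
Proposition \ref{segment} does not require the coefficients to be rational. So, on any irreducible $X$, a rational function extends continuously to $X_{reg}$ as soon as it satisfies there a monic equation with continuous coefficients.
\end{rem}

\begin{rem}
The one-variable fact used on the segment is classical. For locally bounded rational functions along analytic arcs, it is also recorded by Delage, Fichou \& Patel \cite[Sect.~3]{DFP}, who derive it by lifting arcs through blowings-up.
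\end{rem}

\subsection{The case of curves}

The integral equation in the next proof is a global version of the one used in \cite{FMQ}. Writing it for all singular points at once avoids localization and the description of the maximal ideals of $\SR(\Cent X)$.

\begin{thm}[{\cite[Thm.~5.15]{FMQ}}]\label{curves}
For an irreducible algebraic curve $X$ with normalization $\pi':X'\to X$, the integral closure of $\SR(\Cent X)$ in $\K(X)$ is $\SO(X')$.
\end{thm}

\begin{proof}
For a Noetherian local domain of dimension one, being integrally closed, regular, or a discrete valuation ring are equivalent \cite[Prop.~9.2]{AM}. So $X'$ is non-singular and $\pi'$ is bijective over $X_{reg}$. The set $S=\pi'^{-1}(X\setminus X_{reg})$ is finite, and its complement is dense in $X'$. Since $\pi'$ is continuous and closed, its image is the closure $\Cent X$ of $\pi'(X'\setminus S)=X_{reg}$, and $\pi':X'\to\Cent X$ is a quotient map.

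Let $f\in\SO(X')$. The regular function
$$g=f\cdot\prod_{y\in S}\bigl(f-f(y)\bigr)$$
vanishes on $S$, so it is constant on every fiber of $\pi'$. It therefore descends to a continuous function on $\Cent X$, which is rational because $\K(X')=\K(X)$. Thus $g\in\SR(\Cent X)$, and the displayed formula is a monic equation for $f$ over this ring.

Conversely, let $f\in\K(X)$ be integral over $\SR(\Cent X)$. Pulling its equation back to $X'$ and using \eqref{bound}, we see that $f$ is bounded near every point $y\in X'$. If $f$ were not in the valuation ring $\SO_{X',y}$, then $1/f$ would be regular and vanish at $y$, so $f$ would be unbounded near $y$. Hence $f$ is regular at every point of $X'$, that is, $f\in\SO(X')$ \cite[Prop.~3.2.3]{BCR}.
\end{proof}

\end{document}
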